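\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\snappea}{\textit{SnapPea}}

\begin{document}

\title{The canonical triangulation has intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cusped hyperbolic 3-manifolds are recognised and compared through their
Epstein-Penner decompositions, which in practice are about as small as the
triangulations they are computed from. We prove that this fails in general:
there are manifolds with geometric triangulations of $n$ tetrahedra whose
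canonical decompositions have size at least $n^{c\log n}$. No algorithm can
therefore write down the canonical triangulation in polynomial time.

We also prove that the growth is subexponential. If a manifold can be built
from $n$ ideal tetrahedra and has no closed geodesic shorter than $1/n$, then
its canonical decomposition has size at most $\exp(Cn^{0.994})$. The same bound
holds for its smallest geometric triangulation.
\end{abstract}

\maketitle

\section{Introduction}

The census of cusped finite-volume hyperbolic 3-manifolds
\cite{burton,li} rests on two constructions. A \emph{geometric triangulation}
certifies that a manifold is hyperbolic, and the \emph{canonical decomposition}
of Epstein and Penner \cite{ep} identifies which manifold it is. The second has
long been known to exist, and Ge has recently proved that the first always
exists too \cite{ge}.

Whether these methods can scale depends on how large the two objects are.
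For a manifold built from $n$ ideal tetrahedra, there are two things that
could go wrong:
\begin{enumerate}
\item \label{en-canon}
the canonical decomposition might be far larger than $n$, even if we start
from a geometric triangulation;
\item \label{en-geom}
every geometric triangulation might be far larger than $n$.
\end{enumerate}

Issue~(\ref{en-canon}) governs the cost of the isometry test in {\snappea},
which builds the canonical decomposition by local moves \cite{weeks}. The
families that are understood explicitly are all small: for punctured torus
bundles and two-bridge links \cite{gueritaud}, and for generic long Dehn
fillings \cite{gs}, the size is linear in the length of the natural
description.

Issue~(\ref{en-geom}) is one of the ways in which the census might have missed
manifolds. Burton proved that none were in fact missed \cite{burton}, but Li
has since found manifolds with no geometric minimal triangulation \cite{li}.
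We know of no earlier superpolynomial example for~(\ref{en-canon}), and no
earlier subexponential bound for either issue.

Our main result is that issue~(\ref{en-canon}) really occurs. We measure a cell
decomposition $\D$ by its \emph{size} $|\D|$, which is the number of
tetrahedra in its barycentric subdivision. We write $\D(M)$ for the canonical
decomposition of $M$.

\begin{theorem} \label{t-lower}
There are constants $c,\delta>0$ such that, for infinitely many $n$, there is
an orientable cusped hyperbolic 3-manifold $M$ for which:
(i)~$M$ has a geometric triangulation with $n$ tetrahedra;
(ii)~$M$ has no closed geodesic shorter than $\delta$; and
(iii)~$|\D(M)|\ge n^{c\log n}$.
\end{theorem}

Any triangulation that subdivides $\D$ has at least $|\D|/24$ tetrahedra, and a
local move adds only boundedly many. This gives:

\begin{corollary}
No algorithm can write down the canonical triangulation in polynomial time,
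even when it is given a geometric triangulation as input. In particular, Weeks'
algorithm requires $n^{\Omega(\log n)}$ moves in the worst case, however the
moves are chosen.
\end{corollary}

The canonical decomposition records the shortest paths from the cusps. The
proof of Theorem~\ref{t-lower} has two stages. In Section~\ref{s-stack} we show
how to split a thin bundle of shortest paths into $k$ parts, and then merge
these into a new bundle with $k$ times as many layers. In
Section~\ref{s-build} we repeat this about $\log k$ times inside a manifold of
volume $k^{O(1)}$.

In Euclidean space, splitting and merging of this kind gives exponentially many
classes of shortest paths \cite{cr}. Hyperbolic geometry does not allow this.
In Section~\ref{s-count} we find a cross-ratio obstruction, and use it to prove:

\begin{theorem} \label{t-upper}
There is a constant $C$ such that every cusped hyperbolic 3-manifold $M$ with
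volume at most $N$ and no closed geodesic shorter than $1/N$ satisfies
$|\D(M)|\le\exp(CN^{0.994})$.
\end{theorem}

A manifold built from $n$ ideal tetrahedra has volume less than $1.02\,n$.
Combining Theorem~\ref{t-upper} with the subdivision lemma of
Section~\ref{s-sub}, we obtain a quantitative form of Ge's theorem that
addresses issue~(\ref{en-geom}):

\begin{corollary} \label{c-geom}
There is a constant $C$ such that every cusped hyperbolic 3-manifold that can be
built from $n$ ideal tetrahedra, and that has no closed geodesic shorter than
$1/n$, has a geometric triangulation with at most $\exp(Cn^{0.994})$ tetrahedra.
\end{corollary}

The manifolds of Theorem~\ref{t-lower} satisfy the hypotheses of this corollary
for large $n$. Within this class, then, the largest canonical decomposition
grows faster than every polynomial and more slowly than every exponential.
Our two bounds do not meet. We also do not decide whether polynomial-size
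geometric triangulations always exist, or whether the condition on short
geodesics can be dropped from Corollary~\ref{c-geom}.

Several ideas come from elsewhere. The splitting and merging of shortest paths
is due to Canny and Reif \cite{cr}, and the rate $n^{\log n}$ is familiar from
parametric shortest paths \cite{carstensen}. We use mixing to produce group
elements with prescribed geometry, as Kahn and Markovic do \cite{km}. We close
up our manifolds by the method of Scott and of Agol, Long and Reid
\cite{scott,alr}, and attach the cusps by a gluing in the style of
\cite{gps}. Theorem~\ref{t-upper} is similar in spirit to the zero entropy
theorem of Bochi and Rams for optimal products of $2\times2$ matrices
\cite{br}.

\section{Preliminaries} \label{s-prelim}

All cusped manifolds in this paper are complete and of finite volume.
The letters $C$ and $c$ denote positive constants that may change from line to
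line. These, and the constants in $O(\cdot)$, never depend on the manifold or on
the parameter $k$ that appears later.

\subsection{Horoballs and frames} \label{s-frames}

We use the hyperboloid model $\Hy\subset\R^{3,1}$. A horoball is represented by
a future light-like vector $v$, so that its signed distance from $x\in\Hy$ is
$\log(-\ip{x}{v})$. Thus $v'$ is nearer to $x$ than $v$ is if and only if
$\ip{x}{v'-v}>0$.

A \emph{frame} is a positively oriented orthonormal basis $g=(o,e_1,e_2,e_3)$ of
$\R^{3,1}$ with $o\in\Hy$. We identify the set of frames with
$G=\mathrm{Isom}^+(\Hy)$. We write $|w|_g$ for the Euclidean norm of the
coordinates of $w$ in the basis $g$. We say that $gh$ is
\emph{$\epsilon$-close} to $g$ if $\|h-1\|\le\epsilon$. We set
\[ o(g)=o, \qquad v(g)=o-e_1, \qquad n(g)=e_3 . \]
So $v(g)$ is the horoball directly behind the frame, and $n(g)$ is normal to a
plane through the centre of this horoball.

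Three one-parameter subgroups act on frames from the right. The element $a_t$
moves a distance $t$ along $e_1$, the element $b_t$ moves a distance $t$ along
$e_3$, and $u_r$ moves a distance $r$ along the horocycle that keeps both $v(g)$
and $n(g)$ fixed. We have $a_{-T}u_ra_T=u_{e^Tr}$. For $|r|\le1$ and $T\ge0$ we
also have
\begin{equation} \label{e-flow}
v(gu_ra_T)=e^{-T}v(g), \qquad n(gu_ra_T)=n(g), \qquad
|w|_{gu_ra_T}\le Ce^T|w|_g .
\end{equation}
The addition formulae give
\begin{equation} \label{e-boost}
\begin{aligned}
v(gb_{t+s})-v(gb_{t-s})&=2\sinh s\cdot n(gb_t),\\
n(gb_{t+s})-n(gb_{t-s})&=2\sinh s\cdot o(gb_t).
\end{aligned}
\end{equation}

\subsection{Canonical decompositions}

Let $M=\Hy/\Gamma$ be cusped, and choose disjoint horoball neighbourhoods of its
cusps. The \emph{Voronoi cell} of a horoball in $\Hy$ is the set of points for
which it is a nearest horoball. The \emph{cut locus} is the image in $M$ of the
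set of points that have more than one nearest horoball.

The cut locus is a compact polygonal 2-complex. Dual to it is a decomposition
$\D$ of $M$ into convex ideal polyhedra, the \emph{Epstein-Penner decomposition}
for this choice of neighbourhoods \cite{ep,weeks}. A vertex of the cut locus is
dual to the convex hull of the centres of its nearest horoballs. The
\emph{canonical} decomposition $\D(M)$ is the one obtained when all of the
neighbourhoods have the same volume.

\begin{observation} \label{obs-size}
Let $\D$ be an Epstein-Penner decomposition. Then:
\begin{enumerate}
\item the cut locus has area at most $\frac{\pi}{4}|\D|$;
\item if the cut locus is covered by the images of $b$ unit balls in $\Hy$, each
meeting at most $m$ Voronoi cells, then $|\D|\le12\,b\,m^5$;
\item any ideal triangulation that subdivides $\D$ has at least $|\D|/24$
tetrahedra.
\end{enumerate}
\end{observation}

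\begin{proof}
The size $|\D|$ is four times the number of incidences between an edge and a
2-cell of $\D$. These incidences correspond to sides of faces of the cut locus,
and a convex polygon with $\sigma$ sides has area less than $\pi\sigma$. This
gives~(1).

For~(2), each ball contains at most $m^4$ vertices of the Voronoi diagram. Each
of these is dual to a polyhedron with at most $m$ vertices, which contributes at
most $12m$ to the size.

For~(3), a 2-cell with $\sigma$ sides needs at least $\sigma/3$ triangles, and a
triangulation has twice as many triangles as tetrahedra.
\end{proof}

\subsection{Broken geodesics}

We use the following standard local-to-global principle for hyperbolic spaces
\cite{gromov}.

\begin{lemma} \label{l-broken}
There is a constant $C_0$ with the following property. Consider a path in $\Hy$
formed from geodesic segments of lengths $\ell_1,\ldots,\ell_m$, where the $i$th
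and $(i+1)$th segments meet at an angle $\theta_i\in(0,\pi]$. Let
$\kappa_i=\max(0,\log(1/\theta_i))$, and let $\kappa_0=\kappa_m=0$.

If $\ell_i\ge\kappa_{i-1}+\kappa_i+C_0$ for every $i$, then the ends of the path
are at distance at least $\sum\ell_i-2\sum\kappa_i-C_0m$. Moreover, the geodesic
joining any two points of the path stays within distance $C_0$ of the path.
\end{lemma}

\subsection{Right-angled polyhedra} \label{s-tiles}

Fix the tiling of $\Hy$ by regular right-angled dodecahedra, which we call
\emph{tiles}. A \emph{wall} is a plane that contains a face of a tile. The walls
carry twelve colours that are invariant under the reflection group, and crossing
walls have different colours. Non-adjacent faces of a tile lie in disjoint walls.
We let $\Gamma_0$ denote the orientation-preserving subgroup of the reflection
group, which is a cocompact lattice in $G$.

By compactness there is a constant $\rho$ such that any point at distance at
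least $\rho$ from a convex set is separated from it by a wall that misses the
set; see \cite{scott,alr} for this technique.

To create cusps we need one more polyhedron. Take a regular right-angled
pentagon, and erect perpendicular rays at its five vertices, all on the same
side. The convex hull of these rays is a frustum whose base is an ideal pentagon.
Its dihedral angles are $\pi/2$, except along the base. There they are $\pi/4$,
since the link of each ideal vertex is an isosceles Euclidean right triangle.

Doubling the frustum along its base gives a right-angled polyhedron $Z$ with five
ideal vertices, which can be glued to any face of a tile. We fix five disjoint
horoballs at these vertices that are permuted by the rotations of $Z$, and that
each meet only four faces of $Z$.

\subsection{Mixing}

The action of $G$ on $\Gamma_0\backslash G$ has the following decay of
correlations \cite{klm}. There are $\kappa>0$ and a Sobolev norm $\mathcal S$
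such that
\begin{equation} \label{e-mix}
\Bigl|\int\phi(xh)\,\psi(x)\,dx\Bigr|
\le C\|h\|^{-\kappa}\,\mathcal S(\phi)\,\mathcal S(\psi)
\end{equation}
for all $h\in G$ and all smooth $\phi,\psi$ of mean zero. Here $dx$ is the
invariant probability measure.

\begin{lemma} \label{l-mix}
There is a constant $C_1$ such that the following hold whenever
$0<\epsilon<1/2$ and $T\ge C_1\log(1/\epsilon)$.
\begin{enumerate}
\item For any frames $g$ and $g'$, there are $\gamma\in\Gamma_0$ and a frame $h$
that is $\epsilon$-close to $g$, such that $\gamma ha_T$ is $\epsilon$-close to
$g'$.
\item Let $g'_1,\ldots,g'_k$ be frames with $k\le1/\epsilon$, and let
$I_1,\ldots,I_k\subset[0,1]$ be intervals of length at least $\epsilon$. Then
there are a frame $g$, numbers $r_i\in I_i$ and elements $\gamma_i\in\Gamma_0$
such that $\gamma_i\,g\,u_{r_i}a_T$ is $\epsilon$-close to $g'_i$ for every $i$.
\end{enumerate}
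\end{lemma}

\begin{proof}
Each frame is the centre of a non-negative bump function on
$\Gamma_0\backslash G$ that has mean~$1$, is supported on $\epsilon$-close
frames, and has Sobolev norm at most $\epsilon^{-C}$. Part~(1) follows by
applying \eqref{e-mix} with $h=a_T$ to two such functions.

For part~(2), let $\phi_i$ be the bump function at $g'_i$, and let $A_i(x)$ be
the average of $\phi_i(xu_ra_T)$ over $r\in I_i$. Then $A_i$ has mean~$1$. Its
variance is the average over $r,r'\in I_i$ of the correlation of $\phi_i$ with
its translate by $a_{-T}u_{r-r'}a_T=u_{e^T(r-r')}$. By \eqref{e-mix} this is at
most $\epsilon^{-C}(\epsilon e^T)^{-c}$, which is less than $1/k$ if $C_1$ is
large. By Chebyshev's inequality each $A_i$ vanishes on a set of measure less
than $1/k$, and so there is a frame $g$ at which none of them vanishes.
\end{proof}

\section{Subdividing ideal cell decompositions} \label{s-sub}

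The existence of geometric triangulations is a theorem of Ge \cite{ge}. To
control their size, we need to find one that subdivides a given decomposition.
We include a short proof for completeness, and claim no priority for it.

\begin{lemma} \label{l-sub}
Let $\D$ be a face-to-face decomposition of a cusped hyperbolic 3-manifold into
finitely many convex ideal polyhedra. Then $\D$ can be subdivided into a
geometric triangulation with at most $|\D|^4$ tetrahedra.
\end{lemma}

\begin{proof}
Represent the ideal vertices equivariantly by light-like vectors. A \emph{height
function} on a cell is a real function on its vertices, taken modulo
restrictions of linear functionals on $\R^{3,1}$. For a cell with $v$ vertices
and $f$ faces, these form a space of dimension $v-4$.

We seek a height function on each cell so that, on each 2-cell, the functions
from the two sides agree modulo linear functionals. A 2-cell with $\sigma$ sides
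imposes $\sigma-3$ linear equations. By Euler's formula, the sum of $\sigma-3$
over the faces of one cell is $2v-f-4$. Every 2-cell is seen from two sides, and
so the number of unknowns minus the number of equations is
\[ \sum_{\text{cells}}\Bigl(v-4-\frac{2v-f-4}{2}\Bigr)
   =\sum_{\text{cells}}\frac{f-4}{2}. \]
This is positive unless every cell is a tetrahedron.

In that case there is a non-zero solution. Subdivide each cell using the lower
convex hull of its lifted vertices. These subdivisions agree on the 2-cells, use
no new vertices, and are not all trivial. We repeat until only tetrahedra remain.
A cell with $v$ vertices contains at most $v^4$ of these, which gives the bound.
\end{proof}

Corollary~\ref{c-geom} follows at once from this lemma and
Theorem~\ref{t-upper}.

\section{Stacking horoballs} \label{s-stack}

Here we describe the configuration of horoballs that forces a large cut locus,
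and show how to multiply it.

\begin{defn}
An \emph{$\eta$-stack} at the frame $g$ is a sequence of horoballs
$v_1,\ldots,v_K$ for which:
\begin{itemize}
\item $|v_i-v(g)|_g\le\eta$ for each $i$;
\item each $v_{i+1}-v_i$ is a positive multiple of a unit space-like vector
$m_i$ with $|m_i-n(g)|_g\le\eta$;
\item each $m_{i+1}-m_i$ is future time-like.
\end{itemize}
\end{defn}

Informally, the horoballs are almost identical as seen from $o(g)$, and their
Voronoi cells are thin parallel slabs.

\begin{observation} \label{obs-stack}
In an $\eta$-stack, the two nearest horoballs at every point of the plane
$m_i^\perp$ are $v_i$ and $v_{i+1}$. These $K-1$ planes are disjoint. If $\eta$
is small, each meets the unit ball about $o(g)$ in a disc of area at least~$1$.
\end{observation}

\begin{proof}
For every $x\in\Hy$, the third condition gives
$\ip{x}{m_1}>\ip{x}{m_2}>\cdots$. If $\ip{x}{m_i}=0$ then the distance from $x$
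to $v_j$ strictly decreases for $j\le i$, and strictly increases for $j\ge i+1$.
The last claim holds because $m_i^\perp$ passes within $O(\eta)$ of $o(g)$.
\end{proof}

The next lemma is our main tool. The frames $gu_ra_T$ all lie on the central
plane of a stack at $g$, and so each of them still sees the whole stack. We take
$k$ such views and lay them side by side.

\begin{lemma} \label{l-multiply}
Let $k$ be sufficiently large, let $\eta\le1/k$, and set $s=\eta^3$ and
$\epsilon=s^3$. Suppose that $T\ge0$, and that $\gamma_i\,g\,u_{r_i}a_T$ is
$\epsilon$-close to $g'b_{is}$ for $i=1,\ldots,k$, where $\gamma_i\in G$ and
$r_i\in[0,1]$.

If $v_1,\ldots,v_K$ is an $(\epsilon e^{-T})$-stack at $g$, then the $kK$ vectors
$e^{-T}\gamma_iv_j$, in lexicographic order of $(i,j)$, form an $\eta$-stack at
$g'$.
\end{lemma}

\begin{proof}
We measure all errors in the norm $|\cdot|_{g'}$. By \eqref{e-flow},
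\[ e^{-T}\gamma_iv_j=v(g'b_{is})+O(\epsilon), \qquad
   \gamma_im_j=n(g'b_{is})+O(\epsilon). \]
For two consecutive vectors with the same $i$, the unit vector in the direction
of their difference is some $\gamma_im_j$. Between the last vector for $i$ and
the first for $i+1$, equation~\eqref{e-boost} shows that the difference is
$2\sinh(s/2)\,n(g'b_{(i+1/2)s})+O(\epsilon)$. The corresponding unit vector is
therefore
\[ n(g'b_{(i+1/2)s})+O(s^2). \]
All of these vectors lie within $O(ks)=O(\eta^2)$ of $v(g')$ or $n(g')$ as
appropriate, which gives the first two conditions.

For the third, take two consecutive unit vectors. If they are $\gamma_im_j$ and
$\gamma_im_{j+1}$, then their difference is future time-like by hypothesis.
Otherwise they are $n(g'b_t)+O(s^2)$ and $n(g'b_{t'})+O(s^2)$, where $t'-t$ is
$s/2$ or $s$. By \eqref{e-boost} their difference is then
$(t'-t)\bigl(o(g')+O(ks)\bigr)$, which is again future time-like.
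\end{proof}

Scaling all horoballs by the same factor does not change their Voronoi diagram,
and so the factor $e^{-T}$ is harmless.

\section{Building the manifolds} \label{s-build}

In this section we prove Theorem~\ref{t-lower}. We enlarge the constant $C_1$ of
Lemma~\ref{l-mix} so that it is at least $10$ and is large compared with $C_0$.
We then let $k$ be a large integer.

\subsection{Choosing the frames}

Set $A=9(C_1+1)$ and $J=\lfloor\log_Ak\rfloor$. Let $\eta_0=1/k$, and for
$0\le j<J$ define
\[ s_j=\eta_j^3, \qquad \epsilon_j=s_j^3, \qquad
   T_j=C_1\log(1/\epsilon_j), \qquad
   \eta_{j+1}=\epsilon_je^{-T_j}=\eta_j^A . \]
Then $T_j=9C_1A^j\log k$. The sum $\Sigma=T_0+\cdots+T_{J-1}$ lies between two
constant multiples of $k\log k$. We also set $\epsilon_J=\eta_J^2$ and
$T_J=A\Sigma$, and note that $T_J\ge C_1\log(1/\epsilon_J)$.

Fix any frame $g_0$. Given $g_j$ with $j<J$, we apply Lemma~\ref{l-mix}(2) with
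the intervals $I_i=[\frac{2i}{100k},\frac{2i+1}{100k}]$. This gives a frame
$g_{j+1}$, numbers $r_{j,i}\in I_i$ and elements $\gamma_{j,i}\in\Gamma_0$ such
that
\begin{equation} \label{e-branch}
\gamma_{j,i}\,g_{j+1}\,u_{r_{j,i}}\,a_{T_j}
\quad\text{is $\epsilon_j$-close to}\quad g_j\,b_{is_j}
\qquad (1\le i\le k).
\end{equation}

It remains to supply a horoball to start from. Fix two adjacent tiles $D_0$ and
$D_1$, and let $o_*$ be the centre of $D_1$. Place a copy of $Z$ on the face of
$D_0$ opposite to $D_1$. We call this copy of $Z$, and each of its translates
below, a \emph{source}.

The five horoballs of the source are symmetric about the line through the centres
of $D_0$ and $D_1$, and their Voronoi cells are wedges about this line. Let $v_*$
be one of these horoballs. Choose a point $\zeta$ at infinity in the interior of
the wedge of $v_*$, close to the end of the line that lies beyond $D_1$. Then
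points far from $o_*$ in directions close to $\zeta$ are strictly nearer to $v_*$
than to the other four horoballs. Also, rays from $o_*$ in these directions miss
the wall between $D_0$ and $D_1$.

Let $g_*$ be a frame with $v(g_*)=v_*$ that points towards $\zeta$. By
Lemma~\ref{l-mix}(1), there are $\gamma_*\in\Gamma_0$ and a frame $h$ that is
$\epsilon_J$-close to $g_*$, such that $\gamma_*ha_{T_J}$ is $\epsilon_J$-close
to $g_J$. By \eqref{e-flow}, the single vector $e^{-T_J}\gamma_*v_*$ is an
$\eta_J$-stack at $g_J$. Applying Lemma~\ref{l-multiply} $J$ times, we obtain:

\begin{lemma} \label{l-final}
The $k^J$ vectors
$e^{-T_J-\Sigma}\,\gamma_{0,i_0}\gamma_{1,i_1}\cdots\gamma_{J-1,i_{J-1}}\gamma_*v_*$
form a $(1/k)$-stack at $g_0$.
\end{lemma}

Our task now is to build a small manifold in which these are the horoballs
nearest to $o(g_0)$.

\subsection{A tree of geodesics}

Let $\Theta$ be the graph with vertices $0,1,\ldots,J+1$ and the following edges.
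For each $j<J$ there are $k$ edges of \emph{level} $j$ from $j+1$ to $j$,
labelled by the elements $\gamma_{j,i}$. There is also one edge of level $J$ from
$J+1$ to $J$, labelled by $\gamma_*$. Put $o_j=o(g_j)$ for $j\le J$, and
$o_{J+1}=o_*$.

We map the universal cover $\tilde\Theta$ to $\Hy$ as follows. A base lift of
vertex $0$ goes to $o_0$. If a lift of vertex $j$ goes to $\gamma o_j$, then its
neighbour across the level $j$ edge with label $\gamma'$ goes to
$\gamma\gamma'o_{j+1}$. Edges go to geodesic segments. This map is equivariant
under a homomorphism $\pi_1\Theta\to\Gamma_0$, whose image we call $F$. Each lift
$\gamma o_*$ of the vertex $J+1$ comes with its own source $\gamma Z$.

We read off the geometry of this tree from \eqref{e-branch}:
\begin{itemize}
\item An edge of level $j$ has length $T_j+O(1)$.
\item At $o_j$, the edges of level $j$ all point almost along $-e_1$. For $j<J$
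they make angles of at least $s_j/2$ with each other, since the $i$th points
towards the centre of $v(g_jb_{is_j})$ up to an error of $O(\epsilon_j)$.
\item At $o_{j+1}$, where $j<J$, the edges of level $j$ all point within an angle
$1/10$ of $e_1$. They make angles of at least $c/k$ with each other, since the
intervals $I_i$ are separated.
\end{itemize}
Now consider a reduced edge path in $\tilde\Theta$, using the notation of
Lemma~\ref{l-broken}. We have $\kappa=0$ between edges of different levels, and
$\kappa\le T_j/10$ between two edges of level $j$. The lemma therefore applies to
every reduced path, with the following consequences.

\begin{lemma} \label{l-tree}
The group $F$ is free and acts freely on $\Hy$, moving every point by at least
$T_0$. The convex hull of the tree lies within a bounded distance of the tree.
Distinct lifts of the vertex $J+1$ are at distance at least $2T_J$.

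Call a lift of the vertex $J+1$ \emph{direct} if the reduced path from it to
$o_0$ has one edge of each level. Every lift that is not direct is at distance at
least $T_J+\Sigma+T_0/2$ from $o_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-broken}, each edge of level $j$ in a reduced path contributes at
least $\frac45T_j-O(1)$ to the distance between the ends. A cyclically reduced
loop in $\Theta$ has at least two edges, and so its translation length is at
least $T_0$. A reduced path between two lifts of $J+1$ has two edges of level
$J$, which lose only $O(1)$ each, and at least two other edges. The statement
about the convex hull follows from the last part of Lemma~\ref{l-broken}.

A reduced path from a lift of $J+1$ to $o_0$ has $2m_j+1$ edges of level $j$, for
some $m_j\ge0$ with $m_J=0$. At most $2m_j$ of its corners lie between two edges
of level $j$. The distance between its ends is therefore at least
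\[ \sum_j\Bigl((2m_j+1)T_j-\tfrac25m_jT_j\Bigr)-O\Bigl(J+\sum_jm_j\Bigr)
   \;\ge\; T_J+\Sigma+T_0\sum_jm_j-O(J). \]
The last constant does not depend on $C_1$. Since $J\le\log k$ and
$T_0=9C_1\log k$, the final term is less than $T_0/2$.
\end{proof}

\subsection{Closing up}

Let $S$ be the union of the tree with the unit balls about the lifts of
vertex~$0$. Let $X$ be the intersection of all half-spaces that contain $S$ and
are bounded by walls. Let $X^+$ be the intersection of all half-spaces that
contain $X$ and are bounded by walls disjoint from $X$.

Both $X$ and $X^+$ are convex $F$-invariant unions of tiles. By
Section~\ref{s-tiles} and Lemma~\ref{l-tree} they lie within a bounded distance
of the tree. Hence $X^+/F$ contains $O(k\Sigma+T_J)\le k^3$ tiles.

Suppose a tile outside $X$ shares a face with $X$. We call the opposite face of
this tile a \emph{port}. The tile lies in $X^+$. The walls through the port and
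through its five neighbouring faces are disjoint from the wall through the shared
face, and hence from $X$. Therefore each port is an entire face of $X^+$, and it
meets the adjacent faces at right angles.

Seen from $o_*$, the set $\gamma^{-1}S$ lies in directions close to $\zeta$,
where $\gamma o_*$ is any lift of the vertex $J+1$. It follows that $\gamma D_1$
lies in $X$ and $\gamma D_0$ does not. So every source sits on a port.

Every point of $X^+$ is within distance $O(\log k)$ of a port. Indeed, a ball of
radius $T_0/3$ embeds in $\Hy/F$ and has volume much greater than $k^3$, and so
it cannot lie inside $X$.

We now attach something to every port. To the ports of the sources we attach the
sources themselves. To every other port we attach a \emph{dead end}. This is a
straight column of tiles of total length
\[ L=T_J+2\Sigma+O(1), \]
with a copy of $Z$ at its far end. The dead ends play no part in the canonical
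decomposition near $o_0$; they are there to provide a small geometric
triangulation.

The result $P$ is simply connected, and all of its dihedral angles are $\pi/2$ or
$\pi$. It is therefore a convex right-angled polyhedron in $\Hy$. The quotient
$P/F$ is built from at most $k^6$ tiles and copies of $Z$.

Each face of $P$ either lies in a wall or is one of the six far faces of a copy
of $Z$. Using six new colours for the latter, we obtain an $F$-invariant
colouring with $18$ colours, in which faces that share an edge or an ideal vertex
have different colours. Consider the lattice generated by $F$ and the reflections
in the faces of $P$. Map it to $(\Z/2)^{18}$ by sending $F$ to zero and each
reflection to its colour. The kernel $\Gamma$ is torsion-free and preserves
orientation. We set $M=\Hy/\Gamma$.

The manifold $M$ is assembled from at most $2^{18}$ copies of $P/F$. Only two
kinds of polyhedron are used, and so outside the fixed horoballs there are only
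finitely many possible local configurations. This bounds the injectivity radius
there from below, and proves part~(ii) of Theorem~\ref{t-lower}.

Every cusp cross-section of $M$ is made from $16$ copies of the same rectangle.
Therefore our fixed horoballs in the copies of $Z$, together with their
reflections, define the canonical decomposition.

We use one more fact, which holds for any reflection-invariant choice of
horoballs. A horoball that is not centred at a vertex of $P$ has its centre
beyond the plane of some face of $P$. Its mirror image in that plane is strictly
nearer to every interior point of $P$. Therefore, \emph{inside $P$ the Voronoi
diagram is determined by the horoballs at the vertices of $P$}.

\subsection{The canonical decomposition is large}

Let $B$ be the unit ball about $o_0$. It lies in the interior of $P$ and embeds
in $M$. The horoballs of $P$ are of four kinds:
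\begin{itemize}
\item The translates of $v_*$ in the direct sources. These are the horoballs of
Lemma~\ref{l-final}, up to a common scale factor. They are at distance
$T_J+\Sigma+O(1)$ from each point of $B$.
\item The other four horoballs of each direct source. By our choice of $\zeta$,
these are farther from each point of $B$ than the translate of $v_*$ in the same
source.
\item The horoballs of the remaining sources. By Lemma~\ref{l-tree}, these are at
distance at least $T_J+\Sigma+T_0/2-O(1)$.
\item The horoballs of the dead ends. These are at distance at least
$T_J+2\Sigma-O(1)$.
\end{itemize}
Therefore the Voronoi diagram in $B$ is precisely that of the stack. By
Observation~\ref{obs-stack} the cut locus has area at least $k^J-1$, and
Observation~\ref{obs-size} gives
\begin{equation} \label{e-big}
|\D(M)|\ge k^J-1\ge k^{c\log k}.
\end{equation}

\subsection{A geometric triangulation is small}

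We now use a different choice of cusp neighbourhoods. We shrink the horoballs of
the sources and their reflections by a distance $3\Sigma$, and leave all others
unchanged. Let $\D'$ be the resulting Epstein-Penner decomposition.

The new cut locus still avoids the original horoballs. A point inside an original
source horoball is within $3\Sigma$ of its shrunken copy. The other four
horoballs of that source are strictly farther away, and all remaining horoballs
of $P$ are at distance at least $T_J-O(1)$. So the cut locus is covered by
$O(k^6)$ unit balls.

We claim that each of these balls meets at most $k^{O(1)}$ Voronoi cells. A unit
ball centred outside the original horoballs meets boundedly many reflected copies
of $P$, and so it is enough to work inside $P$.

First let $x\in X^+$. Since $x$ is within $O(\log k)$ of a port, its nearest
horoball is at distance at most $L+O(\log k)$. There are two cases:
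\begin{itemize}
\item The horoball belongs to a dead end. The shortest path to it passes through
the port of that dead end, and so this port is within $O(\log k)$ of $x$. There
are $k^{O(1)}$ such ports.
\item The horoball belongs to a source. Then this source is within distance
$L-3\Sigma+O(\log k)\le T_J-\Sigma/2$ of $x$. By Lemma~\ref{l-tree}, only one
source can be this close to any given unit ball.
\end{itemize}

Now let $x$ lie in a source or a dead end. A nearest horoball to $x$ is either
one of the five in that attachment, or else the shortest path to it passes
through the port. In the latter case it is also a nearest horoball at a point of
the port, and we have just counted these. This proves the claim.

By Observation~\ref{obs-size} we have $|\D'|\le k^{O(1)}$. Lemma~\ref{l-sub} then
gives a geometric triangulation of $M$ with $n\le k^{O(1)}$ tetrahedra. The
volume of $M$ grows without bound as $k\to\infty$, and hence so does $n$.
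Together with \eqref{e-big}, this completes the proof of Theorem~\ref{t-lower}.

\section{Counting shortest paths} \label{s-count}

To finish, we prove Theorem~\ref{t-upper}. Let $M=\Hy/\Gamma$ have volume at most
$N$ and no closed geodesic shorter than $1/N$, where we may assume that $N\ge2$.
Choose cusp neighbourhoods that all have the same small universal volume, so that
they are disjoint and lie in the thin part of $M$.

The thick part of $M$ is connected and has diameter $O(N)$. Comparing volumes
shows that each Margulis tube has radius $O(\log N)$, and that each of our cusp
neighbourhoods lies at depth $O(\log N)$ in the thin part. Therefore every point
outside the cusp neighbourhoods is within distance $O(N)$ of them, and has
injectivity radius at least $c/N$.

Take a maximal $(c/N)$-separated set in the complement of the cusp
neighbourhoods, and let $Y\subset\Hy$ be its preimage. Every point outside the
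horoballs is within distance~$1$ of $Y$. The set $Y$ has $N^{O(1)}$ orbits under
$\Gamma$, and any ball of bounded radius contains $N^{O(1)}$ points of $Y$.

Let $f$ denote the distance to the union of the horoballs. This function is
$\Gamma$-invariant and $1$-Lipschitz. A \emph{ray} is a geodesic segment along
which $f$ increases at unit speed. In particular, the shortest path from a
horoball to any point of its Voronoi cell outside the horoball is a ray.

The key fact is that three different pasts cannot be freely combined with three
different futures.

\begin{lemma} \label{l-grid}
There are constants $L_0$ and $R_0$ with the following property. Let $L\ge L_0$,
and let $z$ and $p_i,x_i,x'_j,q_j$ be points of $\Hy$, for $i,j\in\{1,2,3\}$.
Suppose that for each of the nine pairs $(i,j)$ there is a ray of length $18L$
that is within distance~$1$ of
\[ p_i,\quad x_i,\quad z,\quad x'_j,\quad q_j
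   \qquad\text{at times}\qquad 0,\quad 8L,\quad 9L,\quad 10L,\quad 18L \]
respectively. Then two of the $x_i$, or two of the $x'_j$, are within distance
$R_0$ of each other.
\end{lemma}

\begin{proof}
Suppose not. Let $\xi_i$ and $\zeta_j$ be the directions of $p_i$ and $q_j$ as
seen from $z$, viewed as points on the unit sphere with its chordal metric. Since
the rays pass close to $z$, we have $|\xi_i-\zeta_j|\ge c$ for all $i,j$.

The segment from $z$ to $p_i$ passes within $O(1)$ of $x_i$, at distance $L$ from
$z$. So if $R_0$ is large then $|\xi_i-\xi_{i'}|\ge e^{-L}$ for $i\ne i'$.
Likewise $|\zeta_j-\zeta_{j'}|\ge e^{-L}$ for $j\ne j'$.

Let the rays for $(i,j)$ and $(i',j')$ run from $p$ to $q$ and from $p'$ to $q'$.
Then
\[ d(p,q)+d(p',q')=f(q')-f(p)+f(q)-f(p')\le d(p,q')+d(p',q). \]
The direction of $p$ from $z$ is $\xi_i+O(e^{-9L})$, and similarly for the other
endpoints. The hyperbolic cosine rule gives
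\[ d(p,q)=d(p,z)+d(z,q)+2\log\frac{|\xi_i-\zeta_j|}{2}+O(e^{-9L}), \]
with matching formulae for the other three distances. We substitute these into
the inequality, and then do the same with $j$ and $j'$ exchanged. The result is
\begin{equation} \label{e-cross}
\frac{|\xi_i-\zeta_j|\,|\xi_{i'}-\zeta_{j'}|}
     {|\xi_i-\zeta_{j'}|\,|\xi_{i'}-\zeta_j|}=1+O(e^{-9L}).
\end{equation}

Pass to a complex coordinate on the sphere, and for $i,j\in\{2,3\}$ define the
cross-ratio
\[ w_{ij}=\frac{\xi_i-\zeta_1}{\xi_i-\xi_1}\cdot
          \frac{\xi_1-\zeta_j}{\zeta_1-\zeta_j}. \]
Its modulus may be computed using chordal distances, and so
$|w_{ij}|=O(e^{2L})$. The quotient $|w_{ij}-1|/|w_{ij}|$ is the left-hand side of
\eqref{e-cross} with $i'=j'=1$. Therefore
\[ \operatorname{Re}w_{ij}=\tfrac12+O(e^{-5L}). \]
Since $w_{ij}$ is a function of $i$ times a function of $j$, we have
$w_{22}w_{33}=w_{23}w_{32}$. Taking imaginary parts of this identity and using
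the estimate for the real parts, we find that
\[ w_{22}+w_{33}-w_{23}-w_{32}=O(e^{-3L}). \]
On the other hand, this expression factorises, and its modulus is
\[ \frac{|\xi_1-\zeta_1|^2\,|\xi_2-\xi_3|\,|\zeta_2-\zeta_3|}
        {|\xi_2-\xi_1|\,|\xi_3-\xi_1|\,|\zeta_2-\zeta_1|\,|\zeta_3-\zeta_1|}. \]
Each point appears equally often above and below the line, so we may again use
chordal distances. The modulus is thus at least $ce^{-2L}$, which is a
contradiction for large $L$.
\end{proof}

\begin{defn}
A \emph{block of length $L$} is the $\Gamma$-orbit of a pair $(y,y')$ of points
of $Y$, such that some ray of length $L$ starts within distance~$1$ of $y$ and
ends within distance~$1$ of $y'$. We let $W(L)$ denote the number of blocks of
length $L$.
\end{defn}

Since $\Gamma$ acts freely, a chain of points of $Y$ is determined by any one of
its points together with its sequence of consecutive blocks. This gives the
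trivial bound $W(18L)\le W(L)^{18}$. We improve it using the counting argument of
K\H{o}v\'ari, S\'os and Tur\'an \cite{kst}.

\begin{lemma} \label{l-rec}
For $L\ge L_0$ we have $W(18L)\le N^{O(1)}\,W(L)^{18-1/3}$.
\end{lemma}

\begin{proof}
Write $W=W(L)$, and assume that $W>0$. For each block $(y_0,y_{18})$ of length
$18L$, choose a ray that realises it. Choose points $y_1,\ldots,y_{17}\in Y$
within distance~$1$ of the ray at times $L,\ldots,17L$. This gives a sequence of
$18$ blocks of length $L$, which determines the original block.

We split the sequence into two halves, and view it as an edge of a bipartite
graph. Each side of this graph is the set of all $W^9$ sequences of nine blocks.
The graph has edge density $d=W(18L)/W^{18}$.

Call two blocks \emph{close at the end} if they can be written as $(x,z)$ and
$(\bar x,z)$ with $d(x,\bar x)\le R_0$. Define \emph{close at the start}
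similarly. Each block is close to at most $Q=N^{O(1)}$ blocks in either sense.

Choose three left vertices independently at random. By convexity, the expected
proportion of right vertices joined to all three is at least $d^3$. With
probability at most $3Q/W$, two of the three have final blocks that are close at
the end.

Suppose this does not happen. If the three vertices have common neighbours, we
can translate all of the corresponding rays so that they share the same middle
point $y_9=z$. Lemma~\ref{l-grid} then shows that, amongst any three common
neighbours, two have first blocks that are close at the start. So at most $2Q$
first blocks can occur, and the proportion of common neighbours is at most
$2Q/W$.

Therefore $d^3\le5Q/W$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-upper}]
We have $W(L_0)\le N^{O(1)}$. By Lemma~\ref{l-rec} and induction,
\begin{equation} \label{e-W}
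W(18^jL_0)\le\exp\bigl(C\,(53/3)^j\log N\bigr).
\end{equation}

Fix $y\in Y$, and let $H$ be a horoball whose Voronoi cell meets the unit ball
about $y$. Only boundedly many of our disjoint horoballs come within a bounded
distance of any one point. So we may assume that $H$ is far from $y$, and that it
is joined to a point of this ball by a ray.

Let $\ell$ be the largest multiple of $L_0$ that does not exceed $f(y)-1$. Using
the base $18$ expansion of $\ell/L_0$, cut the final portion of length $\ell$
from this ray into pieces, with at most $17$ pieces of each length $18^jL_0$.
Starting from $y$, the blocks of these pieces determine a point of $Y$ within
distance $L_0+3$ of $H$. This determines $H$ up to boundedly many choices.

Only values of $j$ with $18^j=O(N)$ occur, and $\log(53/3)/\log18<0.9936$. By
\eqref{e-W}, the number of Voronoi cells that meet the unit ball about $y$ is
therefore at most
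\[ \exp\bigl(CN^{0.9936}\log N\bigr)\le\exp\bigl(CN^{0.994}\bigr). \]
The cut locus is covered by $N^{O(1)}$ such balls, and the theorem now follows
from Observation~\ref{obs-size}.
\end{proof}

\end{document}
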